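\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}

\numberwithin{equation}{section}
\makeatletter
\let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{thm-a}{Theorem A}
\newtheorem*{thm-b}{Theorem B}
\newtheorem*{thm-c}{Theorem C}
\newtheorem*{thm-d}{Theorem D}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}

\newcommand{\ra}{\rightarrow}
\newcommand{\dfn}{\textbf}
\newcommand{\alg}[1]{{#1\text{-}\mathrm{alg}}}
\newcommand{\free}{\mathcal{F}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}

\title[Ordinary varieties model all connected simplicial algebras]
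{Ordinary varieties model all connected simplicial algebras and all
connective ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every pointed simplicial algebraic theory there is an
ordinary variety of algebras whose connected simplicial objects have
the same homotopy theory, with the same underlying spaces. The variety
can be chosen so that its simplicial objects form a proper model
category. Every connective ring spectrum is the stable homotopy ring of
a variety, and pointed varieties up to stable equivalence model the
homotopy theory of connective ring spectra. After adding one sort, we
also obtain a version for arbitrary algebras over arbitrary simplicial
theories.
\end{abstract}

\maketitle

\section{Introduction}

Among Quillen's first examples of model categories \cite{quillen} are
the categories of simplicial objects in a \emph{variety}, that is, in a
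class of sets with finitary operations subject to identities. A few
homotopy coherent structures can be described in these terms. The
standard example is that loop spaces are simplicial groups. Most
structures seem to need more. A double loop space, an infinite loop
space, or a module over a ring spectrum has a whole space of operations
in each arity, and is accordingly treated as an algebra over a
topological or \emph{simplicial theory} \cite{boardman-vogt},
\cite{schwede-theories}. Rezk \cite{rezk} developed the homotopy theory
of these theories, and showed that each of them can be traded for one
whose algebras form a proper model category. His replacement is a
cofibrant resolution, so it leads out of the class of ordinary
varieties even when it starts there.

It is natural to ask how much is gained by leaving that class. Which
homotopy theories of simplicial algebras already occur in Quillen's
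setting? There is one evident obstruction. The spaces of operations of
a theory are the underlying spaces of its free algebras on finite sets,
and for an ordinary variety they are discrete. This obstruction is
detected by disconnected algebras, and our main result says that it
disappears completely on the connected ones. A theory is called
\emph{pointed} if its initial algebra is also terminal.

\begin{thm-a}
The homotopy theory of connected algebras over any pointed simplicial
theory is equivalent to the homotopy theory of connected simplicial
objects in an ordinary variety. The equivalence preserves underlying
spaces.
\end{thm-a}

No localization is involved here. The operations of the variety satisfy
their identities strictly, and the weak equivalences are those of the
underlying simplicial sets. We deduce Theorem A from a more precise
statement, which also provides a proper model.

\begin{thm-b}
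Let $T$ be a pointed simplicial theory, possibly multi-sorted. There
are maps of pointed theories with the same sorts
$$T\longrightarrow T^f\longleftarrow D,$$
functorial in $T$, such that
\begin{enumerate}
\item[(1)] $T\ra T^f$ is a weak equivalence and $D$ is an ordinary
theory;
\item[(2)] the map of free algebras $D(X)\ra T^f(X)$ is a weak
equivalence for every connected pointed simplicial set $X$;
\item[(3)] restriction along either map is an equivalence between the
homotopy theories of connected algebras; and
\item[(4)] the model category of simplicial $D$-algebras is proper.
\end{enumerate}
\end{thm-b}

The proof has three parts. We (a) show that a functor on pointed sets
with enough extension properties cannot be distinguished from its
\emph{functor of vertices} by connected inputs \eqref{prop-vertices};
(b) show that any theory acquires these extension properties after new
operations are adjoined, without change of homotopy type
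\eqref{prop-replacements}; and (c) pass from free algebras to all
connected algebras \eqref{prop-connected}.

\begin{cor*}
For each $1\leq n\leq\infty$ there is an ordinary variety whose
connected simplicial objects model connected $n$-fold loop spaces, with
the same underlying spaces. For each connective ring spectrum $R$ there
is an ordinary variety whose connected simplicial objects model the
connective $R$-modules.
\end{cor*}

Schwede \cite{schwede-theories} associated to each pointed
single-sorted theory $T$ a connective ring spectrum $T^s$, whose
connective modules are the connective spectra of $T$-algebras. Pointed
sets and groups give the sphere spectrum, modules over a ring give an
Eilenberg--Mac\,Lane spectrum, and commutative algebras give ring
spectra which had not been seen before. We determine all the ring
spectra that come from ordinary varieties, together with the spaces of
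maps between them. Call $S\ra T$ a \emph{stable equivalence} if
$S^s\ra T^s$ is one.

\begin{thm-c}
Every connective associative ring spectrum is equivalent to $D^s$ for
an ordinary pointed single-sorted theory $D$ whose simplicial algebras
form a proper model category. Moreover, $D\mapsto D^s$ induces an
equivalence of $\infty$-categories
$$\{\text{ordinary pointed single-sorted theories}\}
[\text{stable equivalences}^{-1}]\simeq
\{\text{connective ring spectra}\}.$$
\end{thm-c}

Our last result applies to all theories and all algebras. In exchange
it uses an auxiliary sort, and the variety it produces is neither
pointed nor, in general, proper.

\begin{thm-d}
Let $T$ be any simplicial theory. There is an ordinary theory $D$, with
one more sort and with two constants $0,1$ of that sort, such that the
homotopy theory of $T$-algebras is equivalent to that of the simplicial
$D$-algebras $X$ for which $\pi_0X$ satisfies the identity $0=1$. The
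model category of $T$-algebras is joined by Quillen equivalences to the
category of simplicial $D$-algebras under a certain cofibrant algebra.
\end{thm-d}

These results are analogues, for algebraic theories, of the theorems of
Kan--Thurston \cite{kan-thurston}, McDuff \cite{mcduff} and Thomason
\cite{thomason} on discrete models for spaces and spectra. They differ
from the rigidification theorems of Badzioch \cite{badzioch} and
Bergner \cite{bergner}, which make the algebras over a given theory
strict but leave the theory unchanged. They also differ from Dugger's
presentations \cite{dugger}, which use an ordinary indexing category
but enlarge the class of weak equivalences. As far as we know, the
realization of ring spectra by varieties had previously been studied
only in examples.

Several of the tools are old. The space of finite subsets of a
connected space is contractible \cite[3.4.1]{beilinson-drinfeld}, for
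the same reason that topological semilattices have no higher homotopy
\cite{taylor}. We use it as an interval, in the manner of
Grothendieck's theory of test categories \cite{cisinski-prefaisceaux}.
The filtration in \S\ref{sec-adjoining} is a case of Kelly's
constructions \cite{kelly}. The properness criterion and the resolution
argument of \S\ref{sec-invariance} come from \cite{rezk}, and indexing
operations by cubes, as in \S\ref{sec-boolean}, goes back to
\cite{boardman-vogt}.

\subsection{Notation and conventions}

We fix a set of sorts. Sets and simplicial sets are graded by it, and
constructions on them are made sort by sort. A simplicial set is
connected if it is so in each sort. A pointed set is finite if it has
finitely many elements other than base points.

An \dfn{ordinary theory} is a monad on graded sets which preserves
filtered colimits, and its algebras in sets form a variety. A
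\dfn{simplicial theory} is a simplicial object in ordinary theories. We
write $\alg{T}$ for the category of simplicial $T$-algebras and
$\amalg^T$ for its coproduct. We use the following results of
\cite{rezk}, numbered as in the arXiv version.
\begin{itemize}
\item $\alg{T}$ is a right proper simplicial model category, with the
weak equivalences and fibrations of the underlying simplicial sets. An
algebra is cofibrant if it is degreewise free on a free degeneracy
diagram of generators \cite[7.2]{rezk}.
\item A map of theories $\varphi$ induces a Quillen pair
$(\varphi_*,\varphi^*)$, which is a Quillen equivalence if and only if
$\varphi$ is a weak equivalence \cite[8.6]{rezk}.
\item $\alg{T}$ is proper if and only if $X\mapsto X\amalg^TF$
preserves weak equivalences for each free algebra $F$ on a finite set
\cite[9.1]{rezk}. We then call $T$ \dfn{proper}.
\end{itemize}

The \emph{homotopy theory} of a category with weak equivalences is its
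$\infty$-categorical localization. The homotopy theory of a class of
algebras is the full subcategory which they span in that of $\alg{T}$.
We often use that the diagonal of a degreewise weak equivalence of
bisimplicial sets is a weak equivalence.

\subsection{Organization of the paper}

In \S\ref{sec-functors} we compare simplicial functors on pointed sets
with their functors of vertices. In \S\ref{sec-adjoining} we describe
the effect of adjoining operations to a theory, and in
\S\ref{sec-invariance} we prove homotopy invariance for connected
algebras. In \S\ref{sec-rings} we compare simplicial theories with ring
spectra, and \S\ref{sec-boolean} contains the construction for Theorem
D. Theorems A--D and the Corollary are proved in \S\ref{sec-proofs}.

\section{Functors on pointed sets}\label{sec-functors}

In this section we show that, on connected inputs, a set-valued functor
can do the work of a simplicial one.

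\subsection{$\Gamma$-sets and $\Gamma$-spaces}

A \dfn{$\Gamma$-set} is a functor $A$ from finite pointed sets to
pointed sets with $A(*)=*$. We extend it to all pointed sets by taking
the colimit over finite pointed subsets. This identifies $\Gamma$-sets
with the endofunctors of pointed sets which preserve $*$ and filtered
colimits. A \dfn{$\Gamma$-space} $F$ is a simplicial object
$[n]\mapsto F_n$ in $\Gamma$-sets. It acts on pointed simplicial sets
by $F(X)_n=F_n(X_n)$. We regard $\Gamma$-sets as constant
$\Gamma$-spaces. Composition of functors gives a monoidal product
$\circ$, with unit the identity functor $I$. When there is one sort,
these are the $\Gamma$-spaces of \cite{bousfield-friedlander}.

A map $F\ra G$ is a \dfn{level equivalence} if $F(K)\ra G(K)$ is a weak
equivalence for every finite pointed set $K$. It is a \dfn{connected
equivalence} if $F(X)\ra G(X)$ is a weak equivalence for every
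connected pointed simplicial set $X$.

\begin{prop}\label{prop-basic}
Let $F$ be a $\Gamma$-space.
\begin{enumerate}
\item[(1)] $F$ preserves weak equivalences. A level equivalence
$F\ra G$ induces a weak equivalence $F(X)\ra G(X)$ for every $X$, and
so is a connected equivalence.
\item[(2)] If $X$ is connected, then so is $F(X)$.
\item[(3)] If $A\ra B$ is a monomorphism of $\Gamma$-spaces and
$X\ra Y$ is a monomorphism of pointed simplicial sets, then
$A(X)\ra B(X)$ and
$$B(X)\amalg_{A(X)}A(Y)\ra B(Y)$$
are monomorphisms.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is \cite[8.1 and 8.3]{rezk} for the theory of pointed sets,
over which every algebra is cofibrant. For (2), use (1) to replace $X$
by a weakly equivalent simplicial set with $X_0=*$. Then
$F(X)_0=F_0(*)=*$.

For (3) we work in a fixed degree $n$. The map $A_n(X_n)\ra B_n(X_n)$
is a filtered colimit of injections, and likewise for $Y$. The
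inclusion of pointed sets $X_n\ra Y_n$ has a retraction $r$, so
$B_n(X_n)\ra B_n(Y_n)$ is injective. If the image of $b\in B_n(X_n)$
lies in $A_n(Y_n)$, then applying $r$ shows that $b\in A_n(X_n)$.
\end{proof}

\subsection{Finite subsets}

Let $\Ran(Y)$ be the set of finite subsets of $Y$ which contain the
base point. This defines a $\Gamma$-set, with base point $\{*\}$ and
with maps acting by direct image.

\begin{lemma}\label{lemma-ran}
If $X$ is connected, then $\Ran(X)$ is weakly contractible.
\end{lemma}

\begin{proof}
It is connected by \eqref{prop-basic}. Union is a multiplication on
$\Ran(X)$ with the base point as unit, so it induces the group
operation on each homotopy group. Since $a\cup a=a$, every element of
these groups is idempotent, hence trivial.
\end{proof}

\begin{exam}
The map $y\mapsto\{*,y\}$ embeds $I$ in $\Ran$, and
$\Ran(X)/X\simeq\Sigma X$ for connected $X$. Consider the variety with
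one constant $*$ and with operations $f(x_1,\dots,x_n)$ which depend
only on the set $\{*,x_1,\dots,x_n\}$, and which take the value $*$
when this set has at most two elements. On a connected simplicial set
$X$ these operations amount to a map $\Ran(X)/X\ra X$. They thus encode
a circle's worth of unary operations.
\end{exam}

\subsection{Flabby maps}\label{subsec-flabby}

We call a map of $\Gamma$-sets \dfn{flabby} if it has the right lifting
property with respect to all monomorphisms of $\Gamma$-sets. Let
$\mathcal{M}$ be a set of representatives for the inclusions
$A\subset B$ in which $B$ is generated by a single element. There is
only a set of these up to isomorphism, because such a $B$ is a quotient
of a representable functor. By adjoining elements one at a time, we can
write any monomorphism as a transfinite composite of cobase changes of
maps in $\mathcal{M}$. So it suffices to test flabbiness against
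$\mathcal{M}$.

\begin{lemma}\label{lemma-flabby}
A flabby map $p\colon U\ra V$ of $\Gamma$-sets is a connected
equivalence.
\end{lemma}

\begin{proof}
Lifting against $*\ra V$ gives a section $s$ of $p$. Define a
$\Gamma$-set $C$ by
$$C(K)=U(K)\wedge\Ran(U(K))_+.$$
The projection $q\colon C\ra U$ has two natural sections,
$$i_0(u)=(u,\{*\}),\qquad i_1(u)=(u,\{*,u\}).$$
They differ at every $u\neq*$, so $(i_0,i_1)\colon U\vee U\ra C$ is a
monomorphism. The map $(sp,\id)\colon U\vee U\ra U$ lies over
$pq\colon C\ra V$. As $p$ is flabby, it extends to a map
$h\colon C\ra U$.

Let $X$ be connected. Then $U(X)$ is connected, so $\Ran(U(X))$ is
weakly contractible \eqref{lemma-ran}, and $q\colon C(X)\ra U(X)$ is a
weak equivalence. Its sections $i_0$ and $i_1$ therefore agree in the
homotopy category, and there $sp=hi_0=hi_1=\id$ on $U(X)$. Since also
$ps=\id$, the map $U(X)\ra V(X)$ is a weak equivalence.
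\end{proof}

We call a $\Gamma$-space $F$ \dfn{flabby} if, for every $n$, the map
$F_n\ra F_0$ given by the initial vertex is flabby. Maps of
$\Gamma$-sets $B\ra F_n$ are the same as maps of $\Gamma$-spaces
$B\wedge\Delta[n]_+\ra F$. Hence $F$ is flabby exactly when $F\ra*$ has
the right lifting property with respect to the set $\mathcal{J}$ of
maps
$$(A\wedge\Delta[n]_+)\cup(B\wedge\{0\}_+)\longrightarrow
B\wedge\Delta[n]_+,\qquad (A\subset B)\in\mathcal{M},\quad n\geq0.$$
These maps are monomorphisms and level equivalences.

\begin{prop}\label{prop-vertices}
If $F$ is a flabby $\Gamma$-space, then the inclusion of vertices
$F_0\ra F$ is a connected equivalence.
\end{prop}

\begin{proof}
The degeneracy $F_0\ra F_n$ is a section of the flabby map
$F_n\ra F_0$, so it is a connected equivalence by \eqref{lemma-flabby}.
Thus for connected $X$, the map from the constant simplicial object
$F_0(X)$ to $[n]\mapsto F_n(X)$ is a degreewise weak equivalence. Its
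diagonal is $F_0(X)\ra F(X)$.
\end{proof}

\section{Adjoining operations to a theory}\label{sec-adjoining}

In this section we construct flabby replacements of theories, and
proper replacements which remain ordinary.

\subsection{Pointed theories}

An algebra over a pointed theory has a canonical base point in each
sort, and the free algebra functor on \emph{pointed} sets is a monad
which preserves $*$. In this way pointed simplicial theories are the
monoids in $\Gamma$-spaces under $\circ$, and ordinary pointed theories
are the monoids in $\Gamma$-sets. Weak equivalences of theories are
level equivalences. Except in \S\ref{sec-boolean} and the proof of
Theorem D, $T(X)$ will denote the free algebra on a pointed simplicial
set $X$. This functor is left Quillen, so it takes monomorphisms to
cofibrations, and those which are weak equivalences to trivial
cofibrations.

The category of pointed simplicial theories is locally presentable. Its
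colimits are formed degreewise, and its limits and filtered colimits
are those of the underlying $\Gamma$-spaces. We write $\free$ for the
left adjoint of the forgetful functor to $\Gamma$-spaces.

Given a monomorphism of $\Gamma$-spaces $A\ra B$ and a map $A\ra T$,
let $T[B]$ be the pushout of theories
$$T[B]=T\amalg_{\free A}\free B.$$
A $T[B]$-algebra is a $T$-algebra $Z$ with a pointed map $B(Z)\ra Z$
which extends the action $A(Z)\ra T(Z)\ra Z$. Morphisms are the maps
which preserve both structures. This is the usual description of
algebras over a colimit of finitary monads \cite{kelly}, applied in
each degree.

\begin{prop}\label{prop-filtration}
Let $X$ be a $T[B]$-algebra and $K$ a pointed simplicial set. The
$T$-algebra underlying $X\amalg^{T[B]}T[B](K)$ is the colimit of a
sequence
$$X=Z_{-1}\ra Z_0\ra Z_1\ra\cdots,$$
natural in $X$, with $Z_0=X\amalg^TT(K)$. For $n\geq0$ the map
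$Z_n\ra Z_{n+1}$ is a cobase change of $T(L_n)\ra T(B(Z_n))$, where
$$L_n=B(Z_{n-1})\amalg_{A(Z_{n-1})}A(Z_n),$$
and $L_n\ra B(Z_n)$ is a monomorphism.
\end{prop}

\begin{proof}
We construct the $Z_n$ together with compatible maps
$\beta_n\colon B(Z_n)\ra Z_{n+1}$, each extending
$A(Z_n)\ra Z_n\ra Z_{n+1}$. Let $\beta_{-1}$ be the composite
$B(X)\ra X\ra Z_0$. For $n\geq0$, the map $\beta_{n-1}$ and the action
$A(Z_n)\ra Z_n$ define a map $L_n\ra Z_n$. Let $Z_{n+1}$ be the pushout
of $T$-algebras
$$Z_n\longleftarrow T(L_n)\longrightarrow T(B(Z_n)),$$
and let $\beta_n$ be the tautological map.

Since $B$ preserves filtered colimits, the $\beta_n$ make
$Z=\colim Z_n$ a $T[B]$-algebra under $X$. Let $W$ be a $T[B]$-algebra,
and let $Z_0\ra W$ be a map of $T$-algebras whose restriction to $X$ is
a map of $T[B]$-algebras. Then this map extends uniquely over each
$Z_{n+1}$ compatibly with $\beta_n$. This is the required universal
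property of $Z$.

The map $Z_{-1}\ra Z_0$ is a monomorphism, since sending $K$ to the
base point gives a retraction. If $Z_{n-1}\ra Z_n$ is a monomorphism,
then so is $L_n\ra B(Z_n)$, by \eqref{prop-basic}. In each simplicial
degree $Z_{n+1}$ is then obtained from $Z_n$ by adjoining free
generators. Sending these to the base point gives a retraction in that
degree. So $Z_n\ra Z_{n+1}$ is a monomorphism, and the induction
continues.
\end{proof}

\begin{cor}\label{cor-acyclic}
If the monomorphism $A\ra B$ is a level equivalence, then $T\ra T[B]$
is a weak equivalence.
\end{cor}

\begin{proof}
Take $X=*$ in \eqref{prop-filtration}, so that $Z_0=T(K)$ and
$Z=T[B](K)$. By \eqref{prop-basic}, each $A(Z_m)\ra B(Z_m)$ is a
trivial cofibration of simplicial sets. Hence so is the cobase change
$A(Z_n)\ra L_n$, and the monomorphism $L_n\ra B(Z_n)$ is a weak
equivalence by two out of three. Thus every $Z_n\ra Z_{n+1}$ with
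$n\geq0$ is a trivial cofibration of $T$-algebras.
\end{proof}

\begin{cor}\label{cor-proper}
If $T$ is proper, then so is $T[B]$. A filtered colimit of proper
pointed theories is proper.
\end{cor}

\begin{proof}
We check the criterion \cite[9.1]{rezk}. Let $K$ be finite, and let
$X\ra X'$ be a weak equivalence of $T[B]$-algebras. Consider the
induced maps $Z_n\ra Z_n'$ of \eqref{prop-filtration}. They are weak
equivalences for $n=-1$, and for $n=0$ because $T$ is proper.

Suppose that they are weak equivalences up to $n$. Then so are
$B(Z_n)\ra B(Z'_n)$ and $L_n\ra L_n'$, by \eqref{prop-basic} and the
gluing lemma for simplicial sets. They remain so after applying $T$.
The map $T(L_n)\ra T(B(Z_n))$ and its primed version are cofibrations.
Thus the gluing lemma in the left proper model category $\alg{T}$
\cite[\S13.5]{hirschhorn} shows that $Z_{n+1}\ra Z'_{n+1}$ is a weak
equivalence. Passing to the colimit proves the first claim.

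For any pointed theory $S$, the algebra $X\amalg^SS(K)$ is the
reflexive coequalizer of $S(S(X)\vee K)\rightrightarrows S(X\vee K)$,
computed in simplicial sets. This expression commutes with filtered
colimits in $S$. The second claim follows, because weak equivalences
are closed under filtered colimits.
\end{proof}

\begin{prop}\label{prop-replacements}
\mbox{}
\begin{enumerate}
\item[(1)] Every pointed simplicial theory $T$ admits a functorial weak
equivalence $T\ra T^f$ to a pointed theory whose underlying
$\Gamma$-space is flabby.
\item[(2)] Every ordinary pointed theory $D'$ admits a functorial
flabby map $D\ra D'$ from a proper ordinary pointed theory.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply the small object argument to the map from $T$ to the
terminal theory, using the set $\free(\mathcal{J})$ of
\eqref{subsec-flabby}. The resulting theory $T^f$ is flabby by
adjunction. The map $T\ra T^f$ is a transfinite composite of maps
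$S\ra S[B]$, where $A\ra B$ is a wedge of members of $\mathcal{J}$. It
is a weak equivalence by \eqref{cor-acyclic}.

For (2), apply the small object argument in ordinary pointed theories
to $I\ra D'$, using the set $\free(\mathcal{M})$. This gives
$I\ra D\ra D'$ with $D\ra D'$ flabby. The theory $I$ of pointed sets is
proper, and $D$ is built from it by a transfinite sequence of
extensions $S\ra S[B]$. So $D$ is proper by \eqref{cor-proper}.
\end{proof}

\section{Homotopy invariance for connected algebras}
\label{sec-invariance}

\begin{prop}\label{prop-connected}
Let $\varphi\colon S\ra T$ be a map of pointed simplicial theories
which is a connected equivalence. Then $\varphi^*$ is an equivalence
from the homotopy theory of connected $T$-algebras to that of connected
$S$-algebras.
\end{prop}

\begin{proof}
Let $X$ be a connected $S$-algebra, and let $Y$ be the diagonal of the
standard resolution $[n]\mapsto S^{n+1}(X)$, formed with the monad $S$
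on pointed simplicial sets. The resolution has a contracting homotopy,
so $Y\ra X$ is a weak equivalence.

We claim that $Y$ is cofibrant. In degree $n$ it is the free
$S_n$-algebra on the pointed set $(S_n)^n(X_n)$. By the argument of
\cite[6.2 and 6.4]{rezk}, which applies to any monad, these sets form a
free degeneracy diagram. The base points form a free summand generated
in degree $0$. The remaining elements therefore form a free degeneracy
diagram of generators for $Y$, which proves the claim.

The functor $\varphi_*$ is computed degreewise and takes free algebras
to free algebras. Hence the unit $Y\ra\varphi^*\varphi_*Y$ is the
diagonal of the maps
$$S(S^n(X))\ra T(S^n(X)).$$
Each $S^n(X)$ is connected \eqref{prop-basic}, so these maps are weak
equivalences. Thus the derived unit is an equivalence at every
connected $S$-algebra.

The functor $\varphi^*$ does not change underlying simplicial sets. It
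follows that the derived adjunction of $\infty$-categories
\cite[\S7.5]{cisinski-book} restricts to connected algebras. There its
unit is invertible and its right adjoint is conservative, so it is an
equivalence.
\end{proof}

\section{Theories and ring spectra}\label{sec-rings}

In this section there is one sort. A map of $\Gamma$-spaces is a
\dfn{stable equivalence} if it induces isomorphisms on the groups
$\colim_n\pi_{k+n}F(S^n)$. Every connected equivalence is a stable
equivalence. Stable equivalences are closed under wedges, finite
products, filtered colimits, and diagonals of simplicial objects.

A \dfn{Gamma-ring} is a monoid for the smash product of $\Gamma$-spaces
\cite{lydakis}. Gamma-rings and stable equivalences model the homotopy
theory of connective associative ring spectra \cite{schwede-gamma},
\cite{mmss}. There is a natural, associative and unital assembly map
$F\wedge G\ra F\circ G$. A pointed theory $T$ is therefore a
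Gamma-ring, with the same underlying $\Gamma$-space. This is Schwede's
$T^s$ \cite[\S4]{schwede-theories}.

We need two results of Lydakis \cite[5.12 and 5.23]{lydakis}. If $A$ is
a cofibrant $\Gamma$-space, then $A\wedge{-}$ preserves stable
equivalences, and $A\wedge G\ra A\circ G$ is a stable equivalence for
every $G$. We use them when $A$ is a wedge of the representable
$\Gamma$-sets $\Gamma^k\colon K\mapsto K^k$.

\begin{lemma}\label{lemma-free}
Let $A$ be a wedge of representable $\Gamma$-sets. The map of
Gamma-rings $\bigvee_{j\geq0}A^{\wedge j}\ra(\free A)^s$ which extends
$A\ra\free A$ is a stable equivalence.
\end{lemma}

\begin{proof}
Put $M_0=N_0=I$, and
$$M_{m+1}=I\vee(A\wedge M_m),\qquad N_{m+1}=I\vee(A\circ N_m).$$
Then $\colim M_m=\bigvee A^{\wedge j}$ and $\colim N_m=\free A$. The
map in question is the colimit of maps $M_m\ra N_m$, defined
recursively by
$$A\wedge M_m\ra A\wedge N_m\ra A\circ N_m.$$
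They are stable equivalences by induction and the results just quoted.
\end{proof}

\begin{prop}\label{prop-rings}
The functor $T\mapsto T^s$ induces an equivalence between the
localizations, at the stable equivalences, of pointed simplicial
theories and of Gamma-rings.
\end{prop}

\begin{proof}
The functor preserves limits and filtered colimits, so it has a left
adjoint $L$. This adjoint is computed degreewise, and it takes the free
Gamma-ring on $A$ to $\free A$.

For a Gamma-ring $R$, form the standard simplicial resolution
associated to the forgetful functor
$R\mapsto(R(\{1,\dots,k\}_+))_{k\geq1}$ to sequences of pointed
simplicial sets. Let $R^c$ be its diagonal. The natural map $R^c\ra R$
is a level equivalence. In each degree, $R^c$ is the free Gamma-ring on
a wedge of representable $\Gamma$-sets. By \eqref{lemma-free}, the unit
$R^c\ra(LR^c)^s$ is a diagonal of stable equivalences. We thus have
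natural stable equivalences
$$R\longleftarrow R^c\longrightarrow(LR^c)^s.$$
In particular $R\mapsto LR^c$ preserves stable equivalences.

When $R=T^s$, the map $R^c\ra T^s$ factors through its adjoint
$LR^c\ra T$. This adjoint is then a stable equivalence by two out of
three. So $R\mapsto LR^c$ and $T\mapsto T^s$ are inverse up to natural
chains of stable equivalences.
\end{proof}

\section{Boolean parameters}\label{sec-boolean}

In this section theories need not be pointed, and $T(K)$ denotes the
free algebra on an unpointed finite graded set $K$. We view $T$ as a
simplicial category with finite products. Its objects are the sets $K$,
and the space of maps from $K$ to $K'$ is the space $T(K)^{K'}$ of
sort-preserving $K'$-tuples in $T(K)$. We denote composition in this
category by a dot. We assume that each $T(K)$ is a Kan complex, which
can be arranged by a weak equivalence of theories \cite[7.5]{rezk}.

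\subsection{The construction}\label{subsec-boolean}

Let $E$ be the nerve of the contractible groupoid with objects $0$ and
$1$. We define a simplicial theory $T^E$ with one additional sort
$\iota$. Its objects are pairs $(K,J)$, where $J$ is a finite set of
variables of sort $\iota$. The space of maps from $(K,J)$ to $(K',J')$
is
$$\Map\bigl(E^J,\;T(K)^{K'}\times E^{J'}\bigr),$$
and composition is given by
$$(g',f')\circ(g,f)=\bigl((g'f)\cdot g,\;f'f\bigr).$$
Products of objects are given by disjoint union. The free algebra
$T^E(K,J)$ is $\Map(E^J,T(K))$ in the old sorts, and $\Map(E^J,E)$ in
the sort $\iota$.

Let $D$ be the ordinary theory of vertices of $T^E$. Maps $E^J\ra E$
are the same as Boolean functions of $J$ variables. So the part
$X_\iota$ of a $D$-algebra $X$ is a Boolean algebra, with constants $0$
and $1$. Let $P$ be the simplicial $D$-algebra obtained from the
initial one by freely attaching a $1$-simplex of sort $\iota$ from $0$
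to $1$. It is cofibrant. Let $D_P$ be the simplicial theory with
$D_P(K,J)=P\amalg^DD(K,J)$. Its algebras are the $D$-algebras under $P$
\cite[4.9]{rezk}.

\begin{prop}\label{prop-boolean}
The theory $D_P$ is joined by a chain of weak equivalences to the
theory $T^1$ with $T^1(K,J)=T(K)$ in the old sorts and $T^1(K,J)=*$ in
the sort $\iota$.
\end{prop}

\begin{proof}
Let $J_n$ be the set of non-constant $n$-simplices of $\Delta[1]$. Then
$P_n$ is the free $D$-algebra on $J_n$, placed in the sort $\iota$.
Therefore
$$D_P(K,J)_n=D(K,J\amalg J_n)=\hom\bigl(E^{J_n},T^E(K,J)\bigr).$$
To see the simplicial operators, regard $E^{J_n}$ as the simplicial set
of functions $\Delta[1]_n\ra E$ which send the two constant simplices
to $0$ and $1$. This makes $[n]\mapsto E^{J_n}$ a cosimplicial
simplicial set. The variables in $J_n$ act as constants in $(D_P)_n$.
Hence the displayed identification is an isomorphism of theories, where
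the right side is obtained by applying the product-preserving functor
$\hom(E^{J_n},{-})$ to $T^E$.

The elements of $J_n$ are maps $\Delta[n]\ra\Delta[1]\subset E$. They
define a cosimplicial map $\Delta[n]\ra E^{J_n}$, and restriction along
it is a map of theories $D_P\ra T^E$. Each $E^{J_n}$ is contractible.
The two cofaces $E^{J_0}\ra E^{J_1}$ are the distinct vertices of $E$,
so $E^{J_\bullet}$ is Reedy cofibrant \cite[\S15.9]{hirschhorn}. Thus
$\Delta[\bullet]\ra E^{J_\bullet}$ is a weak equivalence between
cosimplicial resolutions of a point. Mapping it into the Kan complex
$T^E(K,J)$ gives a weak equivalence \cite[\S16.5]{hirschhorn}. So
$D_P\ra T^E$ is a weak equivalence.

Finally, let $T'\subset T^E$ be the subtheory of pairs $(g,f)$ in which
$g$ is constant on $E^J$. The inclusion is a weak equivalence, since
$E^J$ is contractible and $T(K)$ is a Kan complex. Forgetting $f$ gives
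a map $T'\ra T^1$, which is a weak equivalence since $\Map(E^J,E)$ is
contractible.
\end{proof}

\section{Proofs of the theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorems A and B]
Let $T\ra T^f$ be as in \eqref{prop-replacements}(1). The vertices
$(T^f)_0$ form an ordinary pointed theory, and $(T^f)_0\ra T^f$ is a
map of theories. It is a connected equivalence by
\eqref{prop-vertices}. Let $D\ra(T^f)_0$ be as in
\eqref{prop-replacements}(2). Then $D$ is ordinary and proper, and this
map is a connected equivalence by \eqref{lemma-flabby}. All the
constructions are functorial.

We have proved parts (1), (2) and (4) of Theorem B. Part (3) follows
from \eqref{prop-connected}, applied to $T\ra T^f$ and to $D\ra T^f$.
Restriction functors do not change underlying spaces, so Theorem A
follows.
\end{proof}

\begin{proof}[Proof of the Corollary]
For the first statement, apply Theorem A to the monad on pointed
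simplicial sets associated to the singular complex of the little
$n$-cubes operad. It is a pointed simplicial theory, and its connected
algebras are the connected $n$-fold loop spaces \cite{may},
\cite[\S5.2.6]{lurie}.

For the second, work in the topological model category of $R$-modules
of \cite{ekmm}, and let $F$ be a cofibrant model of the free module on
one generator. For finite pointed sets $K$, put
$$T(K)=\Sing\Map_R(F,K\wedge F).$$
This is a pointed simplicial theory, and $M\mapsto\Sing\Map_R(F,M)$ is
a functor from connective $R$-modules to $T$-algebras. Both homotopy
theories are monadic over spaces. Their monads preserve sifted colimits
and agree on finite sets, so the functor is an equivalence
\cite[4.7.3.16]{lurie}. Connected $T$-algebras correspond to
$1$-connective modules, and these are equivalent to connective modules
by desuspension. Now apply Theorem A.
\end{proof}

\begin{proof}[Proof of Theorem C]
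By \eqref{prop-vertices} and \eqref{prop-replacements}, the maps
$$T\longrightarrow T^f\longleftarrow(T^f)_0$$
are natural connected equivalences, and hence stable equivalences. In
particular $T\mapsto(T^f)_0$ preserves stable equivalences. If $T$ is
ordinary, then $T\ra T^f$ factors through a natural map
$T\ra(T^f)_0$ of ordinary theories, which is a stable equivalence by
two out of three.

It follows that the inclusion of ordinary pointed theories into pointed
simplicial theories becomes an equivalence after localization at the
stable equivalences, with inverse $T\mapsto(T^f)_0$. Composing with
\eqref{prop-rings} gives the equivalence in the theorem. In particular
every connective ring spectrum has the form $D^s$. By
\eqref{prop-replacements}(2) and \eqref{lemma-flabby}, we can take $D$
to be proper.
\end{proof}

\begin{rem}
The same argument shows that ordinary and simplicial pointed theories
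have the same localization at the connected equivalences. If the monoid
structures are omitted, it shows that $\Gamma$-sets model connective
spectra. Note also that the Gamma-ring $D^s$ is a monoid in
$\Gamma$-\emph{sets}. So the discrete $\mathbb{S}$-algebras of Connes
and Consani \cite{connes-consani} realize all connective ring spectra.
\end{rem}

\begin{proof}[Proof of Theorem D]
Let $D$ and $P$ be as in \eqref{subsec-boolean}. A $T^1$-algebra is a
point in the sort $\iota$, so $\alg{T^1}=\alg{T}$. By
\eqref{prop-boolean} and \cite[8.6]{rezk}, this model category is
joined by Quillen equivalences to $\alg{D_P}=P\backslash\alg{D}$.

Since $P$ is cofibrant, the homotopy theory of $P\backslash\alg{D}$ is
the undercategory of $P$ in the homotopy theory of $\alg{D}$
\cite[\S7.6]{cisinski-book}. For fibrant $X$, the mapping space
$\Map(P,X)$ is the space of paths from $0$ to $1$ in $X_\iota$. It is
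empty unless $0=1$ in $\pi_0X$. If there is such a path $\gamma$, then
the Boolean meet $(x,t)\mapsto x\wedge\gamma(t)$ contracts $X_\iota$,
and so $\Map(P,X)$ is contractible. The forgetful functor from the
undercategory is therefore fully faithful, and its image consists of
the $X$ for which $0=1$ in $\pi_0X$.
\end{proof}

\begin{rem}
Suppose that $T$ is pointed in Theorem D. Then $P\ra*$ is a weak
equivalence, by \eqref{prop-boolean}. The algebras under $*$ are the
simplicial objects in an ordinary variety, whereas the algebras under
$P$ model $\alg{T}$. By \cite[2.7 and 8.6]{rezk}, this $D$ can be
proper only if the spaces $T(K)$ are discrete up to homotopy. Thus
every pointed homotopy theory of simplicial algebras can be recovered
from an ordinary variety by deriving the category of algebras under a
point, and all of its higher operations arise from the failure of left
properness.
\end{rem}

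\end{document}
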